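\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title[Quotients of smoothable log canonical cones]
{The indices of quotients of smoothable log canonical cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\Ind}{\operatorname{I}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
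\newtheorem{notation}[thm]{Notation}
\newtheorem{exmp}[thm]{Example}
\newtheorem*{notation2}{Notation}

\begin{document}

\begin{abstract}
Let $D$ be an $n$-dimensional cone over a Calabi--Yau manifold $H$, and let
a finite group $G$ act on $D$, freely on $H$. The log canonical singularities
$(D\times\bC^k)/G$ have minimal log discrepancy $k$, but their indices are
unbounded. We prove that the index is less than $8n\log 8n$ if $D$ has an
equivariant homogeneous smoothing. This is optimal up to a factor of order
$\log n$. The proof rests on a rigidity theorem: if an automorphism of finite
order of a Fano manifold preserves an anticanonical divisor and has no fixed
point on it, then all its fixed points have the same age.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}\label{se0}

This paper studies the index of a log canonical singularity at a point of a
log canonical center of positive dimension.

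When the point itself is a log canonical center, the index is bounded in terms
of the dimension. Ishii \cite{I} and Fujino \cite{F} found all the possible
indices in dimension three. Fujino also reduced the general case to a
boundedness conjecture for birational automorphisms of Calabi--Yau varieties,
which has recently been proved (see \cite{O} and \cite[Corollary 1.5]{HLS}).
Along a center of positive dimension there is no such bound
\cite[Example 5.1]{F}.

Shokurov conjectured that the index is bounded once the minimal log
discrepancy is also fixed (see \cite[Question 5.2]{Ka}). Nakamura and Shibata
\cite{NS} disproved this. Their examples are the quotients
$(D\times\bC)/\bZ_m$, where $D$ is the cone over an elliptic curve of degree
$m$ and $\bZ_m$ acts on the curve by translations. These singularities are not
klt, so it is natural to ask which quotients of this kind can be deformed to
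klt ones. We show that an equivariant homogeneous smoothing of the cone forces
the index to be very small (see Notation (\ref{cone}) and Definition
(\ref{smoothing}) for the precise setting).

\begin{thm}\label{thmi1}
Let $D$ be the cone over a polarized projective manifold $H$ of dimension
$n-1\geq 1$ with $K_H\sim 0$. Let a finite group $G$ act on $D$ by graded
automorphisms, freely on $H$, and linearly on $\bC^k$. Let $(P\in X)$ be the
quotient $(D\times \bC^k)/G$ at the origin. Assume that $D$ has a
$G$-equivariant homogeneous smoothing. Then the index $r$ of $(P\in X)$
satisfies
$$
r<8n\log 8n.
$$
Moreover, $r\leq 2$ if $n$ is odd, $r\leq 6$ if $n=2$, and
$r\in\{1,\dots,8,10,12\}$ if $n=4$.
\end{thm}

The index $n+1$ occurs whenever $n+1$ is an odd prime (see Example
(\ref{fermat})). We deduce Theorem (\ref{thmi1}) from the following result on
Fano manifolds, in which the divisor $H$ may have arbitrary singularities.

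\begin{thm}\label{thmi2}
Let $V$ be an $n$-dimensional Fano manifold, let $H\in|-K_V|$, and let $g$ be
an automorphism of $V$ with $g^*H=H$.
\begin{enumerate}
\item[(1)] If $g$ has finite order and has no fixed point on $H$, then all the
fixed points of $g$ have the same age $a$, and $a-n/2$ is an even integer.
\item[(2)] In any case, $g$ has a periodic point on $H$ of period less than
$8n\log 8n$.
\end{enumerate}
\end{thm}

For infinitely many $n$, the least period can be $3n$ (see Example
(\ref{toric})). For $n\leq 4$ and for odd $n$, we determine all the orders of
cyclic groups which act on such a pair $(V,H)$, freely on $H$ (see Theorem
(\ref{list})). The list for $n=4$ may be compared with Braun's computer
classification of free actions on Calabi--Yau threefolds in products of
projective spaces \cite{B}.

The existence of some bound in (2) follows from the boundedness of Fano
manifolds \cite{KMM} and Borel's fixed point theorem. The new points are the
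equality of the ages and the nearly linear bound, and their proofs use no
boundedness theorem. We fall short of the main open problem in this subject,
Shokurov's conjecture for klt singularities. We also do not treat smoothings
which are not homogeneous (see Remark (\ref{open})).

The proof of (1) is a dimension count in the manner of Tsen and Lang \cite{L},
applied to the equivariant rational curves constructed by Tian and Zong
\cite{TZ}. By (1), no cancellation occurs in the holomorphic Lefschetz
formula. We then obtain (2) by means of the Fej\'er kernel, as in the theory of
Tur\'an's power sums (cf.~\cite[Chapter 5]{M}).

The paper is organized as follows. Section \ref{se1} contains the definitions
and the results that we quote. In Section \ref{se2}, we bound the dimension of
the space of equivariant rational curves from both sides. Theorem
(\ref{thmi2}) is proved in Section \ref{se3}, and Theorem (\ref{thmi1}) in
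Section \ref{se4}. Section \ref{se5} gives examples.

\begin{notation2}
(1) We work over $\bC$ and follow the terminology of \cite{KM}. Manifolds are
connected, and $\log$ is the natural logarithm.

(2) The index $\Ind(P\in X)$ is the least positive integer $r$ for which
$rK_X$ is Cartier at $P$. The minimal log discrepancy at $P$ is denoted by
$\mld_P(X)$.
\end{notation2}

\section{Preliminaries}\label{se1}

We begin with the age of a fixed point.

\begin{defn}\label{defage}
Let $g$ be an automorphism of finite order of an $n$-dimensional manifold $V$,
and let $x$ be an isolated fixed point. Since $g$ is linearizable at $x$, the
eigenvalues of $dg_x$ can be written as $\exp(2\pi i w_j)$ with $0<w_j<1$ for
$1\leq j\leq n$. The {\em age} of $g$ at $x$ is
$$
\age(g,x):=w_1+\cdots+w_n.
$$
From $1-\exp(2\pi i w)=2\sin(\pi w)\exp(\pi i(w-1/2))$ we get
\begin{equation}\tag{$\diamondsuit$}
\det(1-dg_x)=|\det(1-dg_x)|\,\exp\bigl(\pi i(\age(g,x)-n/2)\bigr).
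\end{equation}
\end{defn}

A Fano manifold has $H^q(V,\cO_V)=0$ for $q>0$. So the holomorphic Lefschetz
formula takes the following form.

\begin{thm}[\cite{AB}]\label{lefschetz}
Let $g$ be an automorphism of finite order of a Fano manifold $V$ such that
the fixed locus $\Fix(g)$ is finite. Then
$$
\sum_{x\in \Fix(g)}\frac{1}{\det(1-dg_x)}=1.
$$
In particular, $\Fix(g)$ is not empty.
\end{thm}

\begin{defn}\label{defequiv}
Let $g$ be an automorphism of $V$ of order $N$, and put
$\zeta=\exp(2\pi i/N)$. Let $\tau$ be the coordinate of $\bP^1$. A morphism
$f:\bP^1\to V$ is {\em equivariant} if $f(\zeta\tau)=g(f(\tau))$. In this case
$f(0)$ and $f(\infty)$ are fixed points of $g$.
\end{defn}

Fano manifolds are rationally connected (see \cite{C} and \cite{KMM}), so the
next theorem applies to them.

\begin{thm}[\cite{TZ}]\label{tz}
Let $V$ be a rationally connected projective manifold and $g$ an automorphism
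of finite order. For any $x,y\in\Fix(g)$, there is an equivariant morphism
$f:\bP^1\to V$ with $f(0)=x$ and $f(\infty)=y$.
\end{thm}

This is a special case of weak approximation for isotrivial families, the main
theorem of \cite{TZ}. Indeed, the rational points of the generic fiber of
$(V\times\bP^1)/\bZ_N\to\bP^1/\bZ_N$ are the equivariant morphisms. The
constant germs $x$ and $y$ are points over the completions at $0$ and $\infty$,
and one approximates them.

The following result is used only for $n=4$. We write $\{u\}$ for the
fractional part of $u$.

\begin{thm}[\cite{MS}]\label{ms}
Let $e\geq 2$, and let $a_1,\dots,a_4$ be integers prime to $e$ such that
$\sum_j\{ka_j/e\}=2$ for $1\leq k\leq e-1$. Then, after reordering,
$a_1+a_2\equiv a_3+a_4\equiv 0 \pmod e$.
\end{thm}

\section{Equivariant rational curves}\label{se2}

In this section, we estimate the dimension of the space of equivariant rational
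curves joining two fixed points.

\begin{notation}\label{setting}
Let $V$ be an $n$-dimensional Fano manifold and $H\in|-K_V|$. Let $g$ be an
automorphism of $V$ of order $N$ such that $g^*H=H$ and
$\Fix(g)\cap H=\emptyset$. Then $\Fix(g)$ is a projective subset of the affine
variety $V\setminus H$, so it is finite.

Let $f:\bP^1\to V$ be equivariant. Since $f(0),f(\infty)\notin H$, the divisor
$f^*H$ is defined, is supported on $\bC^*$, and is invariant under
$\tau\mapsto\zeta\tau$. Hence it is the divisor of zeros of $p_f(\tau^N)$ for a
unique monic polynomial $p_f$.

For $x,y\in\Fix(g)$ and $d\geq 0$, we put
$$
M_d(x,y):=\{f \text{ equivariant}\mid f(0)=x,\ f(\infty)=y,\ \deg p_f=d\}.
$$
The equivariant morphisms form the fixed locus of an action of $\bZ_N$ on
$\Hom(\bP^1,V)$. Since $\Fix(g)$ is finite, $M_d(x,y)$ is open and closed in
this locus. We give it the reduced structure.
\end{notation}

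The next lemma is the place where we use the absence of fixed points on $H$ in
an essential way.

\begin{lem}[Finiteness Lemma]\label{finite}
The morphism $M_d(x,y)\to\bC^d$ which sends $f$ to the coefficients of $p_f$
has finite fibers. In particular,
$$
\dim M_d(x,y)\leq d.
$$
\end{lem}

\begin{proof}
Let $R_k=H^0(V,\cO_V(kH))$, regarded as a space of rational functions on $V$,
and let $R=\bigoplus_{k\geq 0}R_k$. Then $V=\Proj R$, and $g^*$ acts on $R$.
The constant function $1$ gives an invariant element $s\in R_1$, whose zero
locus in $\Proj R$ is $H$.

Let $S_k$ be the space of polynomials in $\tau$ of degree at most $kNd$, and let
$S=\bigoplus_{k\geq 0}S_k$. We consider the set $A$ of graded $\bC$-algebra
homomorphisms $\phi:R\to S$ such that
$$
\phi(g^*h)(\tau)=\phi(h)(\zeta\tau)\quad\text{for every } h\in R.
$$
Since $R$ is finitely generated, $A$ is an affine algebraic set. Its
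coordinates are the coefficients of the images of homogeneous generators of
$R$. We give each coordinate the degree of the corresponding generator. Then
the coordinate ring of $A$ is positively graded, and the vertex of $A$ is the
homomorphism which kills $R_+=\bigoplus_{k>0}R_k$. The morphism
$$
\Phi:A\longrightarrow S_1,\qquad \phi\longmapsto\phi(s),
$$
is homogeneous of degree one.

We claim that $\Phi^{-1}(0)$ consists only of the vertex. Suppose that
$\phi(s)=0$ and $\phi(R_+)\neq 0$. Then $\phi$ defines a rational map
$\bP^1\dashrightarrow\Proj R=V$, which extends to a morphism $f'$. This
morphism is equivariant, and its image lies in $H$ because $\phi(s)=0$. So
$f'(0)$ is a fixed point of $g$ on $H$, a contradiction. This proves the claim.
By the graded Nakayama lemma, $\Phi$ is a finite morphism.

For $f\in M_d(x,y)$ and $h\in R_k$, we put
$$
\phi_f(h):=p_f(\tau^N)^k\cdot (h\circ f).
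$$
The poles of $h\circ f$ are bounded by $kf^*H$, and $h\circ f$ is regular at
$\infty$. Thus $\phi_f(h)\in S_k$. We obtain a point $\phi_f\in A$ with
$\Phi(\phi_f)=p_f(\tau^N)$. The morphism $f$ is determined by $\phi_f$, since
$h\circ f=\phi_f(h)/\phi_f(s)^k$ and $kH$ is very ample for large $k$. As
$\Phi$ has finite fibers, only finitely many $f$ have a given $p_f$.
\end{proof}

Deformation theory gives an estimate in the other direction.

\begin{lem}\label{lower}
For every $f\in M_d(x,y)$, we have
$$
\dim_f M_d(x,y)\geq d+\age(g,y)-\age(g,x).
$$
\end{lem}

\begin{proof}
The group $\bZ_N$ acts on $E:=f^*T_V$. A local section $\sigma$ is invariant if
and only if $\sigma(\zeta\tau)=dg(\sigma(\tau))$. Let $\pi:\bP^1\to\bP^1$ be the
quotient map $\tau\mapsto\tau^N$, and let $F:=(\pi_*E)^{\bZ_N}$. This is a
vector bundle of rank $n$.

The deformations of $f$ have tangent space $H^0(E)$ and obstruction space
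$H^1(E)$ (see \cite[Chapter II, Section 1]{Ko}). Taking invariants is exact.
Hence the equivariant deformations have tangent space $H^0(E)^{\bZ_N}=H^0(F)$
and obstruction space $H^1(E)^{\bZ_N}=H^1(F)$. Therefore
$$
\dim_f M_d(x,y)\geq \chi(F)=\deg F+n.
$$

The natural map $\pi^*F\to E$ is injective, and it is an isomorphism over
$\bC^*$. Let $\exp(2\pi i w_j)$, $0<w_j<1$, be the eigenvalues of $dg_x$. Near
$\tau=0$, we choose a frame $\sigma_1,\dots,\sigma_n$ of $E$ such that
$$
dg(\sigma_j(\tau))=\exp(2\pi i w_j)\,\sigma_j(\zeta\tau).
$$
Then $\tau^l\sigma_j$ is invariant if and only if $l\equiv Nw_j\pmod N$. So
$\pi^*F$ is generated by the sections $\tau^{Nw_j}\sigma_j$, and its colength at
$0$ is $N\age(g,x)$.

At $\infty$, the local coordinate $1/\tau$ is multiplied by $\zeta^{-1}$. The
same computation shows that the colength there is $N(n-\age(g,y))$. Since
$H\sim -K_V$, we have $\deg E=\deg f^*H=Nd$. Consequently,
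$$
\deg F=d-\age(g,x)-n+\age(g,y),
$$
and the lemma follows.
\end{proof}

\section{Ages and periods}\label{se3}

In this section, we prove Theorem (\ref{thmi2}). Its first part is contained in
the following statement.

\begin{thm}\label{ages}
Let $V$, $H$ and $g$ be as in Notation (\ref{setting}). Then $g$ has a fixed
point, all the fixed points have the same age $a$, and $a-n/2\in 2\bZ$.
Moreover,
$$
\sum_{x\in\Fix(g)}\frac{1}{|\det(1-dg_x)|}=1.
$$
In particular, $|\det(1-dg_x)|\geq 1$ for every $x\in\Fix(g)$, and $g$ has at
most $2^n$ fixed points.
\end{thm}

\begin{proof}
A fixed point exists by Theorem (\ref{lefschetz}). Let $x,y\in\Fix(g)$. By
Theorem (\ref{tz}), $M_d(x,y)$ is not empty for some $d$. Lemmas (\ref{finite})
and (\ref{lower}) give
$$
d+\age(g,y)-\age(g,x)\leq d.
$$
Exchanging $x$ and $y$, we obtain $\age(g,x)=\age(g,y)$. Let $a$ be the common
value. By $(\diamondsuit)$ and Theorem (\ref{lefschetz}),
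$$
\sum_{x\in\Fix(g)}\frac{1}{|\det(1-dg_x)|}=\exp\bigl(\pi i(a-n/2)\bigr).
$$
The left hand side is a positive real number, and the right hand side has
absolute value one. So both are equal to $1$. The last assertion follows
because every term of the sum is at least $2^{-n}$.
\end{proof}

We shall apply the inequality $|\det(1-dg_x)|\geq 1$ to many powers of $g$ at
once. The next lemma says that it cannot hold for too many of them.

\begin{lem}\label{turan}
Let $\lambda_1,\dots,\lambda_n$ be complex numbers of absolute value one, and
let $e\geq 2$ be an integer. Assume that
$$
\prod_{j=1}^n|1-\lambda_j^k|\geq 1\quad\text{for } 1\leq k\leq e-1.
$$
Then $e\leq 4n\log e+2n+1$. In particular, $e<8n\log 8n$.
\end{lem}

\begin{proof}
Write $\lambda_j=\exp(i\theta_j)$. The Fej\'er kernel
$$
K(\theta)=\sum_{|k|<e}\Bigl(1-\frac{|k|}{e}\Bigr)\cos k\theta
$$
is non-negative, and $K(0)=e$. For $|k|<e$, we put
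$$
c_k:=\Bigl(1-\frac{|k|}{e}\Bigr)(1+\cos k\theta_1).
$$
Then $c_k\geq 0$, $c_0=2$, and $\sum_{k\neq 0}c_k\leq 2(e-1)$. The function
$$
C(\theta):=\sum_{|k|<e}c_k\cos k\theta
=K(\theta)+\tfrac12K(\theta+\theta_1)+\tfrac12K(\theta-\theta_1)
$$
is non-negative, and $C(\theta_1)\geq e/2$.

For $0<\rho<1$, we estimate
$$
T:=\sum_{j=1}^n\sum_{|k|<e}c_k\log|1-\rho\lambda_j^k|
$$
in two ways. Expanding the logarithm, we get
$$
T=-\sum_{j=1}^n\sum_{m\geq 1}\frac{\rho^m}{m}\,C(m\theta_j)
\leq -\rho\, C(\theta_1)\leq-\frac{\rho e}{2}.
$$
On the other hand, $|1-\rho z|^2=(1-\rho)^2+\rho|1-z|^2\geq\rho|1-z|^2$ for
$|z|=1$. So the assumption implies that
$\sum_j\log|1-\rho\lambda_j^k|\geq (n/2)\log\rho$ for $0<|k|<e$. Adding the term
$k=0$, we obtain
$$
T\geq 2n\log(1-\rho)+n(e-1)\log\rho.
$$
We now take $\rho=1-1/e$. The two estimates give
$$
\frac{e-1}{2}\leq 2n\log e+n(e-1)\log\Bigl(1+\frac{1}{e-1}\Bigr)
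\leq 2n\log e+n,
$$
which is the first assertion.

By concavity, $\log e\leq\log 8n+e/(8n)-1$. Substituting this, we get
$e\leq 8n\log 8n-4n+2<8n\log 8n$.
\end{proof}

The following is the second part of Theorem (\ref{thmi2}).

\begin{thm}\label{period}
Let $V$ be an $n$-dimensional Fano manifold, $H\in|-K_V|$, and $g$ an
automorphism of $V$ with $g^*H=H$. Then $g^e$ has a fixed point on $H$ for some
positive integer $e<8n\log 8n$.
\end{thm}

\begin{proof}
First, assume that $g$ has finite order. Let $e$ be the least positive integer
such that $g^e$ has a fixed point on $H$. We may assume that $e\geq 2$. By
Theorem (\ref{ages}), $g$ has a fixed point $x$. Let
$\lambda_1,\dots,\lambda_n$ be the eigenvalues of $dg_x$. For
$1\leq k\leq e-1$, Theorem (\ref{ages}) applies to $g^k$ and its fixed point
$x$, and gives $\prod_j|1-\lambda_j^k|\geq 1$. So $e<8n\log 8n$ by Lemma
(\ref{turan}).

In general, the automorphisms of $(V,H)$ form a linear algebraic group. Let
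$\Gamma$ be the Zariski closure of the subgroup generated by $g$. It is
commutative, so it is the product of its identity component $\Gamma^0$ and a
finite group. Write $g=g_0g_1$, where $g_0\in\Gamma^0$ and $g_1\in\Gamma$ has
finite order. By the first case, $Z:=\Fix(g_1^e)\cap H$ is not empty for some
$e<8n\log 8n$. The connected commutative group $\Gamma^0$ acts on the
projective set $Z$, so it has a fixed point there by Borel's theorem. This point
is fixed by $g^e$.
\end{proof}

For free actions in low dimensions, we can give the complete answer.

\begin{thm}\label{list}
Let $E_n$ be the set of the orders of the finite cyclic groups which act on some
$n$-dimensional Fano manifold $V$, preserve some $H\in|-K_V|$, and act freely on
$H$. Then
$$
E_n=
\begin{cases}
\{1,2\}&\text{if $n$ is odd,}\\
\{1,2,3,4,5,6\}&\text{if $n=2$,}\\
\{1,2,3,4,5,6,7,8,10,12\}&\text{if $n=4$.}
\end{cases}
$$
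\end{thm}

\begin{proof}
The set $E_n$ is closed under taking divisors. So Examples (\ref{toric}) and
(\ref{points}) below show that all the listed values occur.

Conversely, let $g$ generate such a group of order $e\geq 2$, and let $x$ be a
fixed point of $g$. For $1\leq k\leq e-1$, the point $x$ is an isolated fixed
point of $g^k$. Hence every eigenvalue of $dg_x$ is a primitive $e$-th root of
unity. By Theorem (\ref{ages}), for these $k$ we have
\begin{equation}\tag{$\spadesuit$}
\age(g^k,x)\in \frac n2+2\bZ,\qquad |\det(1-dg_x^k)|\geq 1.
\end{equation}
In particular, $\det dg_x^k=(-1)^n$.

If $n$ is odd, this cannot hold for both $k=1$ and $k=2$. So $e=2$.

For the remaining cases, we put $\sigma(j):=2|\sin(\pi j/e)|$. If $n=2$, the two
eigenvalues are inverse to each other. Then $(\spadesuit)$ gives
$\sigma(1)\geq 1$, that is, $e\leq 6$.

Let $n=4$. The ages lie strictly between $0$ and $4$, so they are all equal to
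$2$ by $(\spadesuit)$. By Theorem (\ref{ms}), after changing the generator, the
eigenvalues of $dg_x$ are $\exp(\pm 2\pi i/e)$ and $\exp(\pm 2\pi i b/e)$, where
$b$ is prime to $e$. Let $b'$ be the inverse of $b$ modulo $e$. Taking $k=1$ and
$k=b'$ in $(\spadesuit)$, we get
$$
\sigma(1)\sigma(b)\geq 1,\qquad \sigma(1)\sigma(b')\geq 1.
$$
Since $\sigma(b)\leq 2$ and $\sigma(1)<2\pi/e$, we have $e<4\pi$, so $e\leq 12$.

If $e=9$, then $\sigma(1)\sigma(2)<0.69\cdot 1.29<1$. So both $b$ and $b'$ are
congruent to $\pm4$. This is impossible, because the inverse of $4$ is $-2$.

If $e=11$, then $\sigma(1)\sigma(3)<0.57\cdot 1.52<1$. So each of $b$ and $b'$
is congruent to $\pm 4$ or $\pm 5$. This is also impossible, because the
inverses of $4$ and $5$ are $3$ and $-2$.
\end{proof}

\section{Indices of quotients of cones}\label{se4}

In this section, we prove Theorem (\ref{thmi1}).

\begin{notation}\label{cone}
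Let $H$ be a projective manifold of dimension $n-1\geq 1$ with $K_H\sim 0$, and
let $L$ be an ample line bundle on $H$. We put
$$
B:=\bigoplus_{j\geq 0}H^0(H,L^{\otimes j}),\qquad D:=\Spec B,
$$
and denote the vertex of $D$ by $o$. Let $G$ be a finite group which acts on $B$
by graded automorphisms, such that the induced action on $H$ is free. Let $G$
also act linearly on $\bC^k$, where $k\geq 1$. We put
$$
X:=(D\times\bC^k)/G,
$$
and let $P\in X$ be the image of $(o,0)$.
\end{notation}

The next lemma is the computation of \cite{NS} in this setting.

\begin{lem}\label{index}
The singularity $(P\in X)$ is log canonical and $\mld_P(X)=k$. Let $\chi$ be the
character of $G$ on the line
$H^0(H,K_H)\otimes\bC\,dz_1\wedge\dots\wedge dz_k$. Then $\Ind(P\in X)$ is the
order of $\chi$. In particular, it divides the order of some element of $G$.
\end{lem}

\begin{proof}
Let $\widetilde D$ be the total space of $L^{-1}$ and $Z\simeq H$ its zero
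section. The contraction of $Z$ is a resolution $\widetilde D\to D$. Let
$\omega$ generate $H^0(H,K_H)$, and let $u$ be a local linear fiber coordinate
on $\widetilde D$. The form
$$
\Omega:=\omega\wedge\frac{du}{u}\wedge dz_1\wedge\dots\wedge dz_k
$$
does not depend on the choice of $u$. It generates the canonical sheaf of
$D\times\bC^k$, and it has a simple pole along $Z\times\bC^k$. So
$(\widetilde D\times\bC^k,Z\times\bC^k)$ is crepant to $D\times\bC^k$.

The group $G$ acts freely on $\widetilde D\times\bC^k$. Hence the quotient of
this pair is a smooth variety with a smooth reduced divisor, and it is crepant
to $X$. The reduced fiber over $P$ is smooth of codimension $k+1$ and lies in
this divisor. Thus $X$ is log canonical and $\mld_P(X)=(k+1)-1=k$.

The map $D\times\bC^k\to X$ is \'etale in codimension one, and $G$ fixes
$(o,0)$. So $rK_X$ is Cartier at $P$ if and only if $rK_{D\times\bC^k}$ has an
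invariant generator at $(o,0)$. Since $G$ acts on $\Omega$ by $\chi$, this
happens if and only if $\chi^r=1$. Finally, $\chi(G)$ is cyclic, so it is
generated by $\chi(g)$ for some $g\in G$.
\end{proof}

The following notion is the equivariant form of Pinkham's smoothing of negative
weight \cite{P}.

\begin{defn}\label{smoothing}
A {\em $G$-equivariant homogeneous smoothing} of $D$ consists of a finitely
generated graded algebra $R=\bigoplus_{j\geq 0}R_j$ with $R_0=\bC$, an action of
$G$ on $R$ by graded automorphisms, and an invariant homogeneous non-zero
divisor $t\in R$ of positive degree, such that
\begin{enumerate}
\item[(1)] $R/(t)\simeq B$ as graded algebras with $G$-action, and
\item[(2)] $\Spec R/(t-1)$ is smooth.
\end{enumerate}
In this case, $t:(\Spec R\times\bC^k)/G\to\bC$ is a flat family with special
fiber $X$, whose other fibers have only quotient singularities.
\end{defn}

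\begin{lem}\label{fano}
Assume that $D$ has a $G$-equivariant homogeneous smoothing. Then $H$ embeds
equivariantly as an anticanonical divisor in an $n$-dimensional Fano manifold
$V$ with an action of $G$.
\end{lem}

\begin{proof}
Let $m=\deg t$ and $R':=R[s]/(s^m-t)$, where $s$ is invariant and has degree
one. Then $s$ is a non-zero divisor and $R'/(s)\simeq B$. Since $B$ is a domain
and $\bigcap_j s^jR'=0$, the ring $R'$ is a domain. Let $\mathfrak m=R'_+$ and
$W:=\Spec R'\setminus\{\mathfrak m\}$.

The open set $\{s\neq 0\}$ of $W$ is $\bC^*\times\Spec R/(t-1)$. It is smooth,
and $\bC^*$ acts freely on it. The Cartier divisor $\{s=0\}$ of $W$ is
$D\setminus\{o\}$. It is also smooth, and $\bC^*$ acts freely on it. Hence $W$
is smooth and the action of $\bC^*$ on $W$ is free. It follows that
$V:=\Proj R'$ is a projective manifold, that $\cO_V(1)$ is an ample line bundle,
and that the section $s$ cuts out $H$. The group $G$ acts on $V$ and induces the
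given action on $H$.

By adjunction, $(K_V+H)|_H\sim 0$. If $n\geq 3$, then $\Pic V\to\Pic H$ is
injective by the Lefschetz hyperplane theorem, so $K_V+H\sim 0$.

Let $n=2$. Since $B$ is normal, $H^1_{\mathfrak m}(B)=0$. So multiplication by
$s$ is injective on $H^2_{\mathfrak m}(R')$. Every element of this module is
killed by a power of $s$, so the module is zero. In particular,
$H^1(V,\cO_V)=0$, and $H^1(V,K_V)=0$ by duality. Thus the nowhere vanishing
section of $K_H$ lifts to a section of $K_V+H$. Its divisor of zeros is disjoint
from the ample divisor $H$, so it is empty. Again $K_V+H\sim 0$.
\end{proof}

\begin{proof}[Proof of Theorem (\ref{thmi1})]
By Lemma (\ref{index}), $r=\Ind(P\in X)$ divides the order $e$ of some $g\in G$.
Let $V$ be as in Lemma (\ref{fano}). Since $G$ acts freely on $H$, every point
of $H$ has period exactly $e$ under $g$. So $r\leq e<8n\log 8n$ by Theorem
(\ref{period}). Moreover, $e\in E_n$, and hence $r\in E_n$. The remaining
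assertions now follow from Theorem (\ref{list}).
\end{proof}

\begin{rem}\label{open}
We do not know whether the bound of Theorem (\ref{thmi1}) holds for equivariant
smoothings which are not homogeneous. Such a smoothing leads in general to a
singular Fano variety, to which Lemma (\ref{lower}) does not apply. We also do
not know whether the common age in Theorem (\ref{ages}) is always $n/2$. This is
true for $n\leq 4$, because $0<a<n$ and $a-n/2\in 2\bZ$.
\end{rem}

\section{Examples}\label{se5}

The examples in this section show how close the above bounds are to being sharp.
We write $\zeta_e=\exp(2\pi i/e)$.

\begin{exmp}\label{fermat}
Let $p=n+1$ be an odd prime, $R=\bC[x_0,\dots,x_n]$, and
$t=x_0^p+\dots+x_n^p$. Let $H\subset\bP^n$ be the Fermat hypersurface $(t=0)$
and $D$ its affine cone. A generator of $G=\bZ_p$ acts by
$x_j\mapsto\zeta_p^jx_j$. The fixed points of any non-trivial element in $\bP^n$
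are the coordinate points, which do not lie on $H$. So $G$ acts freely on $H$,
and $(R,t)$ is an equivariant homogeneous smoothing of $D$.

Since $\prod_j\zeta_p^j=1$, the action on $H^0(H,K_H)$ is trivial. Let $G$ act
faithfully on $\bC$. By Lemma (\ref{index}), $X=(D\times\bC)/G$ satisfies
$\mld_P(X)=1$ and $\Ind(P\in X)=n+1$.
\end{exmp}

\begin{exmp}\label{toric}
Let $V$ be a toric Fano manifold with lattice $\Lambda$, and let $H$ be the toric
boundary. Let $g$ be an automorphism of the fan which fixes no non-zero vector
of $\Lambda$. Then $g$ has no fixed point on $H$. Indeed, the orbit of such a
point would correspond to a non-zero invariant cone, and the sum of the
primitive generators of this cone would be fixed.

In particular, if $\Lambda=\bZ[\zeta_e]$ and the fan is invariant under
multiplication by $\zeta_e$, then $\bZ_e$ acts freely on $H$. We obtain the
following cases.
\begin{enumerate}
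\item[(1)] On $V=(\bP^1)^n$, the automorphism $-1$ of $\Lambda$ shows that
$2\in E_n$ for every $n$.
\item[(2)] Let $e=8$. The basis $1,\zeta_8,\zeta_8^2,\zeta_8^3$ gives an
invariant fan with $V=(\bP^1)^4$. So $8\in E_4$. In the same way, $4\in E_2$.
\item[(3)] Let $e=2^\alpha3^\beta$ with $\alpha,\beta\geq 1$. Then
$\bZ[\zeta_e]=\bigoplus_{0\leq j<e/6}\zeta_e^j\,\bZ[\zeta_6]$. We put the fan
of the regular hexagon on each summand. Then $V$ is a product of $e/6$ del Pezzo
surfaces of degree six, and $n=e/3$. So $3n\in E_n$ for these $n$. In
particular, $6\in E_2$ and $12\in E_4$.
\item[(4)] Let $e=10$. We take the fan over the faces of the convex hull of the
vectors $\pm\zeta_5^j$ in $\bZ[\zeta_5]\otimes\bR$. It defines the four
dimensional del Pezzo variety of \cite{VK}, which is a smooth toric Fano
variety. So $10\in E_4$.
\end{enumerate}
\end{exmp}

\begin{exmp}\label{points}
Let $p\geq 5$ be a prime, and let $V$ be the GIT quotient of $(\bP^1)^p$ by
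$\PGL_2$ with respect to $\cO(2,\dots,2)$. Since $p$ is odd, every semistable
point is stable and has trivial stabilizer. So $V$ is a projective manifold of
dimension $n=p-3$. The descent of $\cO(2,\dots,2)$ is $-K_V$, so $V$ is Fano.

Let $[x_i,x_j]$ be the determinant of the homogeneous coordinates of two points.
The section $\prod_{i\in\bZ_p}[x_i,x_{i+1}]$ defines a divisor $H\in|-K_V|$,
which is invariant under the cyclic permutation $g$ of the factors. At a fixed
point of $g$, there is $\gamma\in\PGL_2$ with $x_{i+1}=\gamma(x_i)$ for all $i$.
If $x_i=x_{i+1}$ for one $i$, then all the points coincide, which contradicts
stability. Since $p$ is prime, $\bZ_p$ acts freely on $H$. Thus $n+3\in E_n$. In
particular, $5\in E_2$ and $7\in E_4$.
\end{exmp}

The divisors $H$ in Examples (\ref{toric}) and (\ref{points}) are reducible.
They prove that the lists in Theorem (\ref{list}) are exact, but we do not claim
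that every listed value is attained by a smooth $H$ in Theorem (\ref{thmi1}).

\begin{thebibliography}{KMM}

\bibitem[AB]{AB}
M.~F.~Atiyah and R.~Bott, {\em A Lefschetz fixed point formula for elliptic
complexes II. Applications}, Ann. of Math. {\bf 88} (1968), 451--491.

\bibitem[B]{B}
V.~Braun, {\em On free quotients of complete intersection Calabi--Yau
manifolds}, J. High Energy Phys. (2011), no.~4, 005.

\bibitem[C]{C}
F.~Campana, {\em Connexit\'e rationnelle des vari\'et\'es de Fano}, Ann. Sci.
\'Ecole Norm. Sup. {\bf 25} (1992), 539--545.

\bibitem[F]{F}
O.~Fujino, {\em The indices of log canonical singularities}, Amer. J. Math.
{\bf 123} (2001), 229--253.

\bibitem[HLS]{HLS}
Z.~Hu, K.~Liu, and Y.~Shen, {\em Uniform indices and effective Iitaka
fibrations}, preprint (2026), arXiv:2612.25064.

\bibitem[I]{I}
S.~Ishii, {\em The quotients of log-canonical singularities by finite groups},
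Singularities---Sapporo 1998, Adv. Stud. Pure Math. {\bf 29} (2000), 135--161.

\bibitem[Ka]{Ka}
M.~Kawakita, {\em The index of a threefold canonical singularity}, Amer. J.
Math. {\bf 137} (2015), 271--280.

\bibitem[Ko]{Ko}
J.~Koll\'ar, {\em Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[KMM]{KMM}
J.~Koll\'ar, Y.~Miyaoka, and S.~Mori, {\em Rational connectedness and
boundedness of Fano manifolds}, J. Differential Geom. {\bf 36} (1992),
765--779.

\bibitem[KM]{KM}
J.~Koll\'ar and S.~Mori, {\em Birational geometry of algebraic varieties},
Cambridge Tracts in Math. {\bf 134}, Cambridge University Press, 1998.

\bibitem[L]{L}
S.~Lang, {\em On quasi algebraic closure}, Ann. of Math. {\bf 55} (1952),
373--390.

\bibitem[M]{M}
H.~L.~Montgomery, {\em Ten lectures on the interface between analytic number
theory and harmonic analysis}, CBMS Regional Conf. Ser. in Math. {\bf 84},
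Amer. Math. Soc., 1994.

\bibitem[MS]{MS}
D.~R.~Morrison and G.~Stevens, {\em Terminal quotient singularities in
dimensions three and four}, Proc. Amer. Math. Soc. {\bf 90} (1984), 15--20.

\bibitem[NS]{NS}
Y.~Nakamura and K.~Shibata, {\em A non-klt counterexample to Shokurov's index
conjecture}, preprint (2026), arXiv:2608.28038.

\bibitem[O]{O}
OpenAI, {\em Uniform indices for semi-log-canonical log Calabi--Yau pairs},
preprint (2026), github.com/openai/math.

\bibitem[P]{P}
H.~C.~Pinkham, {\em Deformations of algebraic varieties with $G_m$ action},
Ast\'erisque {\bf 20} (1974).

\bibitem[TZ]{TZ}
Z.~Tian and R.~Zong, {\em Weak approximation for isotrivial families}, J. Reine
Angew. Math. {\bf 752} (2019), 1--23.

\bibitem[VK]{VK}
V.~E.~Voskresenski\u{\i} and A.~A.~Klyachko, {\em Toroidal Fano varieties and
root systems}, Math. USSR-Izv. {\bf 24} (1985), 221--244.

\end{thebibliography}

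\end{document}
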